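# Flat ring epimorphisms of projective dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R\to U$ be a left flat ring epimorphism with Gabriel topology $\mathbb G$. Positselski proved that $\operatorname{pd}_RU\le1$ if $\mathbb G$ has a countable base. We replace countability by a necessary and sufficient condition: $\mathbb G$ has a base which is closed under sums and in which each member is contained in only finitely many others. Necessity holds for all rings. Sufficiency holds under Positselski's axiom $(\mathrm T_\omega)$, which is automatic for commutative rings and for countably based topologies, and it can fail without that axiom. The method also proves both Optimistic Conjectures of Positselski and Slávik on strongly flat modules.

## 1. Introduction

Throughout, $u\colon R\to U$ is an epimorphism of associative unital rings such that $U$ is flat as a left $R$-module. Its Gabriel topology is
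$$\mathbb G=\{\text{right ideals } I\subseteq R : IU=U\}.$$
A *base* is a subset of $\mathbb G$ having a member inside every $I\in\mathbb G$. A left module $F$ is *$U$-strongly flat* if $\operatorname{Ext}^1_R(F,C)=0$ whenever $\operatorname{Ext}^1_R(U,C)=0$.

We use the following axiom from [P1, §3].

> $(\mathrm T_\omega)$ For each $I\in\mathbb G$ there is a countable set $\mathcal F_I\subseteq\mathbb G$ such that, for every $r\in R$, some $J\in\mathcal F_I$ satisfies $rJ\subseteq I$.

It holds if $\mathbb G$ has a countable base. It also holds if $\mathbb G$ has a base of two-sided ideals, or if $R$ is countably generated as a module over its centre [P1, Examples 3.2].

### Previously known results

*Sufficient conditions.* The main theorem of [P1] (Theorem 8.5) says that $\operatorname{pd}_RU\le1$ if $\mathbb G$ has a countable base. For commutative $R$, the same conclusion holds if every $R/I$ with $I\in\mathbb G$ is semilocal of Krull dimension zero (Bazzoni–Positselski [BP], Positselski [P2]). In both settings these papers describe the category
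$$U^{\perp_{0,1}}=\{C:\operatorname{Hom}_R(U,C)=0=\operatorname{Ext}^1_R(U,C)\}$$
in terms of contramodules.

*Characterizations for injective $u$.* Let $S$ be a multiplicative set of non-zero-divisors in a commutative ring. Then $\operatorname{pd}_RS^{-1}R\le1$ if and only if $S^{-1}R/R$ is a direct sum of countably presented modules. This theorem of Angeleri Hügel, Herbera and Trlifaj [AHT] extends work of Kaplansky, Hamsher, Lee and Fuchs–Salce. For more general injective epimorphisms there are equivalent conditions in terms of tilting modules and divisibility [AS, H]. The divisibility criterion fails for non-injective $u$, by an example of Hrbek recorded in [P2].

*Strongly flat modules.* Positselski and Slávik [PS, Optimistic Conjectures 1.1 and 1.9] conjectured descriptions of the strongly flat modules for one or several multiplicative sets. They proved them when each set is countable or has bounded torsion in $R$. The first description is also known in the zero-dimensional setting above [BP, P2], and for a countable base of two-sided ideals [P1, Corollary 9.7]. It is still stated as a conjecture in [ASa].

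### New results

Call a base $\mathbb B$ of $\mathbb G$ **locally finite** if $I+J\in\mathbb B$ for all $I,J\in\mathbb B$, and each member of $\mathbb B$ is contained in only finitely many members of $\mathbb B$.

**Theorem A.**

1. If $\operatorname{pd}_RU\le1$, then $\mathbb G$ has a locally finite base. It can be chosen to consist of finitely generated right ideals.
2. If $\mathbb G$ satisfies $(\mathrm T_\omega)$ and has a locally finite base, then $\operatorname{pd}_RU\le1$.
3. Assertion (2) is false if $(\mathrm T_\omega)$ is omitted.

Thus, under $(\mathrm T_\omega)$, whether $\operatorname{pd}_RU\le1$ depends only on the ordered set $\mathbb G$. A countably based topology satisfies $(\mathrm T_\omega)$ and has a base $I_1\supseteq I_2\supseteq\cdots$, which is locally finite. So Theorem A contains [P1, Theorem 8.5], and our proof does not use that theorem.

**Theorem B.**

1. Suppose $\mathbb G$ has a base $\mathcal A$ of two-sided ideals and $\operatorname{pd}_RU\le1$. Then a flat left module $F$ is $U$-strongly flat if and only if $U\otimes_RF$ is projective over $U$ and $F/\mathfrak aF$ is projective over $R/\mathfrak a$ for every $\mathfrak a\in\mathcal A$. Conversely, given such a base, the validity of this criterion for all flat $F$ forces $\operatorname{pd}_RU\le1$.
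2. Let $S_1,\dots,S_m$ be multiplicative sets in a commutative ring $R$. For $T\subseteq\{1,\dots,m\}$, let $U_T$ be the localization of $R$ inverting all $S_j$ with $j\in T$. Assume $\operatorname{pd}_RU_T\le1$ for every $T$. For a flat module $F$, the following are equivalent:
   - (i) $\operatorname{Ext}^1_R(F,C)=0$ whenever $\operatorname{Ext}^1_R(U_T,C)=0$ for all $T$.
   - (ii) For every $T$ and every choice of $s_k\in S_k$ $(k\notin T)$, the module $R_{T,s}\otimes_RF$ is projective over $R_{T,s}=U_T/(s_k:k\notin T)$.

Part (1) for $U=S^{-1}R$ and $\mathcal A=\{sR:s\in S\}$ gives Optimistic Conjecture 1.1 of [PS]. Part (2) is Optimistic Conjecture 1.9.

**Theorem C.** Let $R$ be commutative, and put $V=\{\mathfrak p\in\operatorname{Spec}R:\mathfrak pU=U\}$.

1. One has $\operatorname{pd}_RU\le1$ if and only if $V$ is a disjoint union of subsets, each of which is a countable union of sets $V(J)$ with $J$ finitely generated.
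2. In that case the completion $\mathfrak R=\varprojlim_{I\in\mathbb G}R/I$ is a product of countably based topological rings. The forgetful functor from $\mathfrak R$-contramodules to $R$-modules is fully faithful, and $U^{\perp_{0,1}}$ consists exactly of the extensions of two $\mathfrak R$-contramodules.

Part (2) removes the countability hypothesis from [P1, Theorem 8.9] for commutative rings. We also record an elementary extension of [P1, Theorem 8.5] that needs no auxiliary hypothesis.

**Proposition D.** If $\mathbb G$ has a base of cardinality at most $\kappa$, with $\kappa$ infinite, then the left module $U$ is $\kappa$-presented. In particular, $\kappa=\aleph_n$ gives $\operatorname{pd}_RU\le n+1$.

The main tool is a local-to-global theorem for the projective dimension of complexes (Theorem 4.1). Its proof combines the Mittag-Leffler criterion of Raynaud and Gruson with a dévissage in the tradition of Kaplansky and Hill. Working modulo finitely many closed substructures at once is an idea familiar from Davies trees. The use of idempotents in §6 is modelled on the splitting arguments of Hamsher and [AHT].

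## 2. Preliminaries and the proof of Proposition D

**Flat epimorphisms.** By [St, Theorem XI.2.1], a ring homomorphism $u\colon R\to U$ is a left flat epimorphism if and only if the following hold, with all sums finite.

- **(E1)** For each $v\in U$ there are $s_j\in R$ and $w_j\in U$ with $vu(s_j)\in u(R)$ and $\sum u(s_j)w_j=1$.
- **(E2)** For each $r\in\ker u$ there are $s_j\in R$ and $w_j\in U$ with $rs_j=0$ and $\sum u(s_j)w_j=1$.

A *right linear topology* is a filter $\mathbb H$ of right ideals such that for all $I\in\mathbb H$ and $r\in R$ there is $J\in\mathbb H$ with $rJ\subseteq I$. A right module is *$\mathbb H$-discrete* if each of its elements is killed by a member of $\mathbb H$.

The filter $\mathbb G$ is such a topology, and $\mathbb G$-discrete modules are called *torsion*. A right module $N$ is torsion exactly when $N\otimes_RU=0$. In general, the kernel of $N\to N\otimes_RU$ is the largest torsion submodule of $N$, and the cokernel is torsion. This map is bijective when $N$ is a $U$-module [St, Chapter XI].

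Axiom $(\mathrm T_\omega)$ implies that every $I\in\mathbb G$ belongs to a countably based right linear topology contained in $\mathbb G$. To obtain a base for it, close $\{I\}$ under finite intersections and under $J\mapsto\mathcal F_J$.

**A projectivity criterion.** We use the following theorem of Raynaud and Gruson [RG, Part II, §2]; see [GT, Chapter 3] for associative rings.

> **(RG)** A countably generated flat left module $G$ is projective if $(\prod N_\lambda)\otimes G\to\prod(N_\lambda\otimes G)$ is injective for every family of right modules $N_\lambda$.

**Complexes.** Complexes are homologically graded and bounded below. For a complex $P$ of projective modules, we write $\operatorname{pd}P\le d$ if the following equivalent conditions hold.

- $H_n(P)=0$ for $n>d$, and $\operatorname{coker}(P_{d+1}\to P_d)$ is projective.
- There are linear maps $h\colon P_n\to P_{n+1}$ $(n\ge d)$ with $\partial h+h\partial=1$ in degrees $>d$.
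- $P$ is homotopy equivalent to a complex of projectives that vanishes in degrees $>d$.

This property is preserved by base change. For an arbitrary complex it is defined using a free resolution. It implies that $\operatorname{Ext}^n_R(P,Y)=\operatorname{Hom}_{D(R)}(P,Y[n])$ vanishes for all modules $Y$ and all $n>d$.

**Proof of Proposition D.** For each $I$ in the base, write $1=\sum_j u(s_{I,j})w_{I,j}$ with $s_{I,j}\in I$. By adjoining witnesses for (E1) and (E2) in countably many rounds, we obtain subrings $R'\subseteq R$ and $U'\subseteq U$ of cardinality at most $\kappa$ which contain these elements and for which $u$ restricts to a left flat epimorphism $R'\to U'$.

Every torsion right $R$-module is torsion for $R'\to U'$. This applies to $\ker u$ and $\operatorname{coker}u$. Hence
$$R\otimes_{R'}U'\;\cong\;U\otimes_{R'}U'\;\cong\;U$$
as left $R$-modules, so $U$ is $\kappa$-presented. An $\aleph_n$-presented flat module has projective dimension at most $n+1$ [J, §5]. ∎

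The bound is sharp. By a theorem of Osofsky, it is attained by the fraction field of a valuation domain when that field needs exactly $\aleph_n$ generators; see [FS, Chapter VI].

## 3. Necessity, and a counterexample

Suppose a base $(I_A)$ is indexed by the finite subsets $A$ of a set and satisfies
$$I_A+I_B=I_{A\cap B}.\tag{3.1}$$
Then it is locally finite, because $I_B\supseteq I_A$ implies $I_B=I_{A\cap B}$.

**Proof of Theorem A(1).** Choose an exact sequence $0\to Q\to P\to U\to0$ with $P$ free and $Q$ projective. After adding a large free module to both (Eilenberg's trick), we may assume that $Q$ is free, with basis $X$. Let $e\in P$ map to $1$. For finite $A\subseteq X$, let $Q_A$ be the span of $A$.

The module $P/Q_A$ is an extension of $U$ by the free module $Q/Q_A$, so it is flat. It is also the direct sum of a finitely presented module and a free module. Hence it is projective. Embed it as a direct summand of a free module, and let $I_A$ be the right ideal generated by the finitely many nonzero coordinates of the image of $e$. For every right ideal $I$,
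$$I\supseteq I_A\iff e\in IP+Q_A.\tag{3.2}$$
Now $I\in\mathbb G$ if and only if $e\in IP+Q$, that is, if and only if $I$ contains some $I_A$. So the $I_A$ form a base.

By (3.2), $I_{A\cap B}$ contains $I:=I_A+I_B$. Conversely, choose $q\in Q_A$ and $q'\in Q_B$, both congruent to $e$ modulo $IP$. Since $U$ is flat,
$$q-q'\in Q\cap IP=IQ.$$
The coordinates of $q$ indexed by $A\setminus B$ therefore lie in $I$. Hence $e\in IP+Q_{A\cap B}$, and $I\supseteq I_{A\cap B}$. This proves (3.1). ∎

**Proof of Theorem A(3).** Take a Boolean ring $\Lambda$ of global dimension at least $3$; such rings exist by [Pi]. There is a map of free $\Lambda$-modules $\Lambda^{(X)}\to\Lambda^{(Y)}$ whose kernel $Q$ is not projective.

Over a von Neumann regular ring, finitely generated submodules of free modules are direct summands. Consequently $Q_A=Q\cap\Lambda^A$ is finitely generated projective for each finite $A\subseteq X$, and every finitely generated submodule of $Q$ is a summand of $Q$.

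Let $R=\operatorname{End}_\Lambda(Q)$, acting on $Q$ from the right. Choose projections $e_A\in R$ onto $Q_A$. The directed union $J=\bigcup_ARe_A$ consists of the endomorphisms whose image lies in a finitely generated submodule, so it is a two-sided ideal. The left module $U=R/J=\varinjlim R/Re_A$ is flat. Thus $R\to U$ is a left flat epimorphism.

Put $I_A=(1-e_A)R=\{r:Q_Ar=0\}$. Then $I_A\in\mathbb G$. If $I\in\mathbb G$, then $1-a\in I$ for some $A$ and some $a\in Re_A$, and so $1-e_A=(1-a)(1-e_A)\in I$. Hence the $I_A$ form a base.

Let $r\in I_{A\cap B}$. Since $Q_A\cap Q_B=Q_{A\cap B}$, there is a map $Q_A+Q_B\to Q$ that is zero on $Q_A$ and agrees with $r$ on $Q_B$. Extend it to $r'\in R$. Then $r'\in I_A$ and $r-r'\in I_B$. So (3.1) holds, and the base is locally finite.

If $\operatorname{pd}_RU\le1$, then $J$ is a projective left module, hence a summand of $\bigoplus_ARe_A$. Applying $Q\otimes_R-$ makes $Q\otimes_RJ=\varinjlim Q_A=Q$ a summand of $\bigoplus_AQ_A$. This is impossible, since $Q$ is not projective. ∎

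## 4. A local-to-global theorem

Let $P$ be a complex of free left $R$-modules and $\mathbb H$ a right linear topology. We say that $P$ *splits above $d$ on $\mathbb H$* if there are additive maps
$$h\colon N\otimes_RP_n\to N\otimes_RP_{n+1}\qquad(n\ge d),$$
natural in the $\mathbb H$-discrete module $N$, such that $\partial h+h\partial=1$ in degrees $>d$.

**Theorem 4.1.** Suppose $\mathbb G$ has a locally finite base $\mathbb B$. Let $P$ be a bounded below complex of free left $R$-modules with $U\otimes_RP$ acyclic. Suppose every $I\in\mathbb G$ belongs to a countably based right linear topology $\mathbb H_I\subseteq\mathbb G$ on which $P$ splits above $d$. Then $\operatorname{pd}P\le d$.

We will filter $P$ by subcomplexes with countably generated successive quotients and apply (RG) to those quotients.

### Closed subsets

Fix a homogeneous basis $X$ of $P$. The complex $U\otimes_RP$ is contractible; fix a $U$-linear contraction $\sigma$.

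For each $I\in\mathbb B$, fix a base $J_{I,1}\supseteq J_{I,2}\supseteq\cdots$ of $\mathbb H_I$ and a splitting $h$ on $\mathbb H_I$. For $x\in X$ of degree at least $d$, choose $p_{I,m}(x)\in P$ such that
$$h(\bar1\otimes x)=\bar1\otimes p_{I,m}(x)\quad\text{in }(R/J_{I,m})\otimes_RP.$$
We omit the index $I$ when it is fixed. By naturality, $h(b\otimes x)=b\otimes p_m(x)$ for every element $b$ of an $\mathbb H_I$-discrete module with $bJ_m=0$. Therefore
$$p_{m'}(x)-p_m(x)\in J_mP\qquad(m'\ge m).\tag{4.1}$$
If $\deg x>d$, $\partial x=\sum_ya_yy$, and $m'$ is so large that $a_yJ_{m'}\subseteq J_m$ for all $y$, then the homotopy identity gives
$$x-\partial p_m(x)-\sum_ya_y\,p_{m'}(y)\in J_mP.\tag{4.2}$$

Let $\Omega=R\sqcup U\sqcup\mathbb B\sqcup X$. For $M\subseteq\Omega$, denote the four parts of $M$ by $R_M,U_M,\mathbb B_M,X_M$. For a right ideal $I$, put $I_M=I\cap R_M$. Consider the following conditions.

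- **(C1)** $R_M$ and $U_M$ are subrings, $u(R_M)\subseteq U_M$, and $R_M\to U_M$ satisfies (E1) and (E2).
- **(C2)** $\mathbb B_M$ is nonempty and downward directed. It contains every member of $\mathbb B$ that contains a member of $\mathbb B_M$.
- **(C3)** For $I,I'\in\mathbb B_M$, one has $I_MU_M=U_M$ and $(I+I')_M=I_M+I'_M$, and each $J_{I,m}$ contains a member of $\mathbb B_M$.
- **(C4)** For $s_1,\dots,s_l\in R_M$, one has $(\sum s_jR)_M=\sum s_jR_M$. If $\sum s_jR\in\mathbb G$, then it contains a member of $\mathbb B_M$.
- **(C5)** For $x\in X_M$ and $I\in\mathbb B_M$, all basis elements and coefficients occurring in $\partial x$, in $\sigma(1\otimes x)$ and in the $p_{I,m}(x)$ belong to $M$.

These conditions hold for $M=\Omega$. Each asks that, for every finite tuple from $M$, at most countably many suitable witnesses lie in $M$. For the last clause of (C2), this uses local finiteness.

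Choose the witnesses in $\Omega$ once and for all. This gives a function $c$ from finite subsets of $\Omega$ to countable subsets of $\Omega$. Call $M$ **closed** if $c(A)\subseteq M$ for every finite $A\subseteq M$.

Closed sets satisfy (C1)–(C5). Intersections of closed sets, and unions of nonempty chains of closed sets, are closed. The closure of a subset $A$ has cardinality at most $|A|+\aleph_0$. By (C1), $R_M\to U_M$ is a left flat epimorphism for every closed $M$.

For closed sets $L\subseteq M$ and a right $R_M$-module $N$, put
$$t_LN=\{b\in N: bI_M=0\text{ for some }I\in\mathbb B_L\}.$$

**Lemma 4.2.** Let $L,L'\subseteq M$ be closed.

- (a) $t_LN$ is the kernel of $N\to N\otimes_{R_L}U_L$.
- (b) $t_LN$ is an $R_M$-submodule, and $t_L(N/t_LN)=0$.
- (c) $t_LN\cap t_{L'}N=t_{L\cap L'}N$.
- (d) If $N_\lambda=t_LN_\lambda$ for all $\lambda$, then $t_M(\prod N_\lambda)=t_L(\prod N_\lambda)$.

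*Proof.* (a) If $bI_M=0$ with $I\in\mathbb B_L$, then $bI_L=0$ and $I_LU_L=U_L$. So $b$ lies in the kernel.

Conversely, an element $b$ of the kernel is killed by finitely many $s_j\in R_L$ with $\sum u(s_j)U_L=U_L$. By (C4) for $L$, the right ideal $\sum s_jR$ contains some $I\in\mathbb B_L$. By (C4) for $M$, we have $I_M\subseteq\sum s_jR_M$. Hence $bI_M=0$.

(b) Let $bI_M=0$ with $I\in\mathbb B_L$, and let $r\in R_M$. Choose $m$ with $rJ_{I,m}\subseteq I$, and then choose $I'\in\mathbb B_L$ inside $J_{I,m}$. Then $rI'_M\subseteq I_M$, so $br\in t_LN$. The second assertion follows from (a), because $N/t_LN$ embeds $R_L$-linearly in a $U_L$-module.

(c) Suppose $b$ is killed by $I_M$ and $I'_M$, where $I\in\mathbb B_L$ and $I'\in\mathbb B_{L'}$. Then $b$ is killed by $(I+I')_M$, and $I+I'\in\mathbb B_{L\cap L'}$ by (C2). The other inclusion is clear.

(d) Let $(b_\lambda)$ be killed by $J_M$, with $J\in\mathbb B_M$. Choose $I_\lambda\in\mathbb B_L$ with $b_\lambda(I_\lambda)_M=0$. Then $b_\lambda$ is killed by $(I_\lambda+J)_M$. The ideals $I_\lambda+J$ belong to $\mathbb B_L$. Since they contain $J$, only finitely many of them are distinct. So some $I\in\mathbb B_L$ lies in all of them, and $I_M$ kills $(b_\lambda)$. ∎

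### Subquotient complexes

For closed $M$, let $P(M)$ be the $R_M$-span of $X_M$. By (C5), it is a complex of free $R_M$-modules. For closed $L_1,\dots,L_k\subseteq M$, with $k\ge0$, let
$$C=C(M;L_1,\dots,L_k)$$
be the quotient of $P(M)$ by the subcomplex spanned by $\bigcup_iX_{L_i}$. It is free over $R_M$ on $X_M\setminus\bigcup_iX_{L_i}$. Put
$$L=M\cap L_1\cap\dots\cap L_k,\qquad H_n(N;C)=H_n(N\otimes_{R_M}C).$$

**Lemma 4.3.**

- (a) If $N$ is an $R_M$-submodule of a right $U_M$-module $\widetilde N$, then the connecting map $H_{n+1}(\widetilde N/N;C)\to H_n(N;C)$ is bijective for all $n$.
- (b) Fix $I\in\mathbb B_L$. Let $\mathcal N_I$ be the full category of right $R_M$-modules generated by elements killed by $I_M$. For $N\in\mathcal N_I$, one has $H_n(N;C)=0$ for $n>d$, and there is an embedding $H_d(N;C)\hookrightarrow N\otimes C_d$ that is natural on $\mathcal N_I$.
- (c) If $N=t_LN$, then $H_n(N;C)=0$ for $n>d$.

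*Proof.* (a) By (C5), $\sigma$ induces a contraction of $U_M\otimes_{R_M}C$. So $\widetilde N\otimes_{R_M}C$ is acyclic.

(b) Every $b\in N$ is killed by some $(J_m)_M$. Indeed, write $b=\sum b_jr_j$ with $b_jI_M=0$, and choose $m$ such that $r_jJ_m\subseteq I$ for all $j$. For $x\in X_M$ of degree at least $d$, define
$$h(b\otimes x)=b\otimes p_m(x)\in N\otimes_{R_M}P(M).$$
For such $x$, the elements in (4.1) and (4.2) lie in $P(M)$, so their coordinates lie in $(J_m)_M$. By (4.1), $h$ is independent of $m$, and hence is additive and natural in $N$. By (4.2), $\partial h+h\partial=1$ in degrees $>d$.

Since $I$ belongs to every $L_i$, condition (C5) shows that $h$ preserves the summand indexed by $X_{L_i}$. Thus $h$ descends to $N\otimes C$, and the homology vanishes in degrees $>d$.

The endomorphism $1-\partial h$ of $N\otimes C_d$ kills boundaries, and every element of its kernel is a boundary. It therefore induces the required embedding.

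(c) Every finitely generated submodule of $N$ belongs to $\mathcal N_I$ for some $I\in\mathbb B_L$, and homology commutes with direct limits. ∎

Say that a functor $\Phi$ *separates* a family $(N_\lambda)$ if the canonical map $\Phi(\prod N_\lambda)\to\prod\Phi(N_\lambda)$ is injective.

**Proposition 4.4.** Every complex $C=C(M;L_1,\dots,L_k)$ has the following properties.

- **(G1)** $H_n(N;C)=0$ for all $n>d$ and all right $R_M$-modules $N$.
- **(G2)** $H_d(-;C)$ separates every family of right $R_M$-modules.

*Proof.* We use induction on $k$, for all closed $M$ simultaneously.

*Step 1: modules with $t_{L_i}N=0$.* Suppose $k\ge1$, and fix $i$. There is a degreewise split exact sequence
$$0\to R_M\otimes_{R_{L_i}}C'\to C''\to C\to0,$$
where
$$C'=C\bigl(L_i;(L_j\cap L_i)_{j\ne i}\bigr),\qquad C''=C\bigl(M;(L_j)_{j\ne i}\bigr).$$
By induction, $C'$ and $C''$ satisfy (G1) and (G2) over their respective rings.

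Let $N$ be a right $R_M$-module with $t_{L_i}N=0$. It embeds in $\widetilde N=N\otimes_{R_{L_i}}U_{L_i}$. By Lemma 4.3(a),
$$H_n(N;C')\cong H_{n+1}(\widetilde N/N;C'),$$
and this vanishes for $n\ge d$. The long exact sequence now gives $H_n(N;C)=0$ for $n>d$, together with a natural exact sequence
$$0\to H_d(N;C'')\to H_d(N;C)\to H_{d-1}(N;C').\tag{4.3}$$

Let $(N_\lambda)$ be a family of such modules. Then $t_{L_i}(\prod N_\lambda)=0$ as well. Apply Lemma 4.3(a) to each inclusion $N_\lambda\subseteq\widetilde N_\lambda$ and to $\prod N_\lambda\subseteq\prod\widetilde N_\lambda$. Since $H_d(-;C')$ separates $(\widetilde N_\lambda/N_\lambda)$, it follows that $H_{d-1}(-;C')$ separates $(N_\lambda)$. So does $H_d(-;C'')$. By (4.3), so does $H_d(-;C)$.

*Step 2: proof of (G1).* If $k\ge1$, put $N^0=N$ and $N^i=t_{L_i}N^{i-1}$. By Lemma 4.2, this is a filtration by $R_M$-submodules with
$$t_{L_i}(N^{i-1}/N^i)=0,\qquad N^k=t_LN.\tag{4.4}$$
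Step 1 and Lemma 4.3(c) give (G1).

If $k=0$, then $L=M$, and Lemma 4.3(c) applies to $t_MN$. The module $N/t_MN$ embeds in $N\otimes_{R_M}U_M$ with a cokernel that is torsion for $R_M\to U_M$. Parts (a) and (c) of Lemma 4.3 give the vanishing for $N/t_MN$, and hence for $N$.

*Step 3: proof of (G2).* By (G1), the functor $\Phi=H_d(-;C)$ is left exact. Therefore, if $\Phi$ separates two families with the same index set, it separates any termwise extension of one by the other. For $k\ge1$, Step 1 and (4.4) reduce the problem to families with $N_\lambda=t_LN_\lambda$. For $k=0$ we keep an arbitrary family.

In either case, $\Pi=\prod N_\lambda$ satisfies $t_M\Pi=t_L\Pi$, by Lemma 4.2(d) or because $L=M$. Also $\Phi(\Pi/t_M\Pi)=0$, by Lemma 4.3(a) and (G1). Hence $\Phi(\Pi)=\Phi(t_L\Pi)$.

Let $z\in\Phi(\Pi)$ map to zero in every $\Phi(N_\lambda)$. It comes from some $z'\in\Phi(N')$, where $N'\subseteq t_L\Pi$ is finitely generated. Choose $I\in\mathbb B_L$ with $N'\in\mathcal N_I$. The images $N'_\lambda\subseteq N_\lambda$ of $N'$ also belong to $\mathcal N_I$. By left exactness, $z'$ maps to zero in every $\Phi(N'_\lambda)$.

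The composite
$$\Phi(N')\longrightarrow N'\otimes C_d\longrightarrow\prod_\lambda(N'_\lambda\otimes C_d)$$
is injective: the first map is the embedding of Lemma 4.3(b), and the second is injective because $C_d$ is free. By naturality, the composite factors through $\prod\Phi(N'_\lambda)$. Hence $z'=0$. ∎

### Proof of Theorem 4.1

We prove by induction on $|M|$, for all $k$ and all closed $L_1,\dots,L_k\subseteq M$, that
$$D=R\otimes_{R_M}C(M;L_1,\dots,L_k)$$
satisfies $\operatorname{pd}D\le d$. The theorem is the case $M=\Omega$, $k=0$. For any complex $E$, write $G(E)=\operatorname{coker}(E_{d+1}\to E_d)$.

Suppose $M$ is countable, and put $G=G(C)$. By (G1), the part of $C$ in degrees $\ge d$ is a free resolution of $G$, and $G$ is flat. Moreover,
$$H_d(N;C)=\ker(N\otimes G\to N\otimes C_{d-1}).$$
An element in the kernel of $(\prod N_\lambda)\otimes G\to\prod(N_\lambda\otimes G)$ maps to zero in $(\prod N_\lambda)\otimes C_{d-1}$, because $C_{d-1}$ is free. It therefore lies in $H_d(\prod N_\lambda;C)$, and it vanishes by (G2). By (RG), the countably generated module $G$ is projective. So $\operatorname{pd}C\le d$ over $R_M$, and base change gives $\operatorname{pd}D\le d$.

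Suppose $|M|=\kappa$ is uncountable. Enumerate $M$ in order type $\kappa$ and take the closures of the initial segments. This writes $M$ as the union of a continuous chain $(M_\alpha)_{\alpha<\kappa}$ of closed sets of smaller cardinality. Let $D_\alpha\subseteq D$ be the subcomplex spanned by the basis elements in $M_\alpha$. Then
$$D_0=R\otimes_{R_{M_0}}C\bigl(M_0;(L_i\cap M_0)_i\bigr),$$
$$D_{\alpha+1}/D_\alpha=R\otimes_{R_{M_{\alpha+1}}}C\bigl(M_{\alpha+1};M_\alpha,(L_i\cap M_{\alpha+1})_i\bigr).$$
By induction, these complexes have projective dimension at most $d$. It follows that $H_n(D)=0$ for $n>d$. It also follows that the sequences
$$0\to G(D_\alpha)\to G(D_{\alpha+1})\to G(D_{\alpha+1}/D_\alpha)\to0$$
are exact and split. As $G(-)$ commutes with direct limits, $G(D)$ is a direct sum of projective modules. ∎

**Corollary 4.5.** Suppose $\operatorname{pd}_RU\le1$ and $\mathbb G$ has a base $\mathcal A$ of two-sided ideals. Let $P$ be a bounded below complex of free left modules with $U\otimes_RP$ acyclic. If $\operatorname{pd}_{R/\mathfrak a}(P/\mathfrak aP)\le d$ for all $\mathfrak a\in\mathcal A$, then $\operatorname{pd}_RP\le d$.

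*Proof.* Theorem A(1) provides a locally finite base. Given $I\in\mathbb G$, choose $\mathfrak a\in\mathcal A$ inside $I$, and let $\mathbb H_I$ consist of the right ideals containing $\mathfrak a$. The $\mathbb H_I$-discrete modules are the right $R/\mathfrak a$-modules, so $P$ splits above $d$ on $\mathbb H_I$. Apply Theorem 4.1. ∎

## 5. Sufficiency and the Optimistic Conjectures

For a flat left module $F$, let $K_F$ be the complex $F\to U\otimes_RF$, placed in degrees $1$ and $0$. For every left module $Y$ there are exact sequences
$$\operatorname{Ext}^n_R(K_F,Y)\to\operatorname{Ext}^n_R(U\otimes_RF,Y)\to\operatorname{Ext}^n_R(F,Y)\to\operatorname{Ext}^{n+1}_R(K_F,Y).\tag{5.1}$$

Call $F$ *projective along $\mathbb G$* if every $I\in\mathbb G$ belongs to a countably based right linear topology $\mathbb H\subseteq\mathbb G$ with the following property: on $\mathbb H$-discrete modules, the functor $N\mapsto N\otimes_RF$ is a direct summand of a functor $N\mapsto N^{(Z)}$ for some set $Z$.

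Under $(\mathrm T_\omega)$, the module $R$ is projective along $\mathbb G$. So is any flat $F$ for which $F/\mathfrak aF$ is projective over $R/\mathfrak a$ for all $\mathfrak a$ in a base of two-sided ideals. In the latter case, take $\mathbb H$ as in the proof of Corollary 4.5.

**Proposition 5.1.** If $\mathbb G$ has a locally finite base and $F$ is flat and projective along $\mathbb G$, then $\operatorname{pd}K_F\le1$.

*Proof.* Choose a quasi-isomorphism $P\to K_F$, with $P$ a complex of free modules in degrees $\ge0$. Both complexes are bounded below and have flat terms, so the map remains a quasi-isomorphism after tensoring with any right module. Thus $U\otimes_RP$ is acyclic. For torsion $N$, the only homology of $N\otimes_RP$ is $N\otimes_RF$, in degree $1$.

Fix a topology $\mathbb H$ as in the definition, with base $J_1\supseteq J_2\supseteq\cdots$. By Theorem 4.1, it suffices to show that $P$ splits above $1$ on $\mathbb H$.

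We work with additive functors from $\mathbb H$-discrete modules to abelian groups. The forgetful functor is $W=\varinjlim_m\operatorname{Hom}(R/J_m,-)$. By Yoneda's lemma,
$$\operatorname{Nat}(W,\Phi)=\varprojlim_m\Phi(R/J_m).$$
A short exact sequence of towers stays exact in the limit if its left-hand tower has surjective transition maps. This gives the following splitting principle.

> Let $\Phi\to\Psi$ be objectwise surjective. If its kernel preserves surjections and $\Psi$ is a summand of a direct sum of copies of $W$, then $\Phi\to\Psi$ splits.

Let $\mathcal P_n=-\otimes_RP_n$, and let $\mathcal B_n\subseteq\mathcal Z_n\subseteq\mathcal P_n$ be the functors of boundaries and cycles. Each $\mathcal P_n$ is a direct sum of copies of $W$. Each $\mathcal Z_n/\mathcal B_n$ is either zero or $-\otimes_RF$, so it is a summand of such a sum. The functor $\mathcal B_n$ preserves surjections, being a quotient of $\mathcal P_{n+1}$. So does $\mathcal Z_n$, being an extension of $\mathcal Z_n/\mathcal B_n$ by $\mathcal B_n$.

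We have $\mathcal Z_0=\mathcal P_0$. Suppose $\mathcal Z_n$ is a summand of $\mathcal P_n$. By the principle, $\mathcal Z_n\to\mathcal Z_n/\mathcal B_n$ splits, so $\mathcal B_n$ is a summand of $\mathcal P_n$. By the principle again, $\mathcal P_{n+1}\to\mathcal B_n$ splits, so $\mathcal Z_{n+1}$ is a summand of $\mathcal P_{n+1}$.

By induction, $\mathcal P_\bullet$ is the direct sum of a contractible complex and its homology, which is concentrated in degree $1$. This gives the required splitting. ∎

**Proof of Theorem A(2).** Proposition 5.1 gives $\operatorname{pd}K_R\le1$. By (5.1) with $F=R$ and $n=2$, we have $\operatorname{Ext}^2_R(U,Y)=0$ for every $Y$. ∎

**Proof of Theorem B(1).** A strongly flat module is a summand of a module $G$ that fits into an exact sequence
$$0\to R^{(Z)}\to G\to U^{(Z')}\to0;$$
see [GT, Corollary 6.13] and [P1, §9]. Then $U\otimes_RG$ is free over $U$, and $G/\mathfrak aG\cong(R/\mathfrak a)^{(Z)}$. So the projectivity conditions are necessary.

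Assume $\operatorname{pd}_RU\le1$, and let $F$ be a flat module satisfying these conditions. Theorem A(1) and Proposition 5.1 give $\operatorname{pd}K_F\le1$. Suppose $\operatorname{Ext}^1_R(U,C)=0$. Since $U\otimes_RF$ is a summand of a direct sum of copies of $U$, we have $\operatorname{Ext}^1_R(U\otimes_RF,C)=0$. Now (5.1) with $n=1$ gives $\operatorname{Ext}^1_R(F,C)=0$.

For the converse we use a syzygy, as in [PS, Proposition 1.2]. Suppose the criterion holds, and take an exact sequence $0\to Q\to P\to U\to0$ with $P$ free. Then $Q$ is flat, $Q/\mathfrak aQ\cong P/\mathfrak aP$, and $U\otimes_RQ$ is projective over $U$. Hence $Q$ is strongly flat.

Given a module $Y$, form a universal extension $0\to Y\to C\to U^{(Z)}\to0$, that is, one for which $\operatorname{Hom}_R(U,U^{(Z)})\to\operatorname{Ext}^1_R(U,Y)$ is onto. We have $\operatorname{Ext}^1_R(U,U^{(Z)})=\operatorname{Ext}^1_U(U,U^{(Z)})=0$. Therefore $\operatorname{Ext}^1_R(U,C)=0$, and
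$$\operatorname{Ext}^2_R(U,Y)\hookrightarrow\operatorname{Ext}^2_R(U,C)=\operatorname{Ext}^1_R(Q,C)=0.$$
Thus $\operatorname{pd}_RU\le1$. ∎

**Proof of Theorem B(2).** Unmarked tensor products are over $R$.

(i)⇒(ii). Let $A=R_{T,s}$, and let $Y$ be an $A$-module. For flat $G$, we have $\operatorname{Ext}^1_R(G,Y)=\operatorname{Ext}^1_A(A\otimes G,Y)$. Each $A\otimes U_{T'}$ is either $A$ or $0$, so $\operatorname{Ext}^1_R(U_{T'},Y)=0$ for all $T'$. By (i), $\operatorname{Ext}^1_A(A\otimes F,Y)=0$. Hence $A\otimes F$ is projective.

(ii)⇒(i). Let $\Gamma_k$ be the complex $R\to S_k^{-1}R$, placed in degrees $0$ and $-1$. Put
$$E_T=U_T\otimes\bigotimes_{k\notin T}\Gamma_k.$$
The distinguished triangles $\Gamma_k\to R\to S_k^{-1}R\to\Gamma_k[1]$ show that $F$ is a finite iterated extension, in $D(R)$, of the complexes $E_T\otimes F$. So it suffices to prove that $\operatorname{Ext}^1_R(E_T\otimes F,C)=0$ for every $T$ and every $C$ as in (i).

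Let $A$ be a commutative $R$-algebra and $Y$ a bounded complex of flat $R$-modules. Since $S_k^{-1}R$ is flat of projective dimension at most one, $\operatorname{pd}_AS_k^{-1}A\le1$. The complex $A\otimes\Gamma_k\otimes Y$ becomes acyclic after inverting $S_k$, and its reduction modulo $s\in S_k$ is $(A/sA)\otimes Y$. Corollary 4.5, applied to a free resolution, gives
$$\operatorname{pd}_{A/sA}\bigl((A/sA)\otimes Y\bigr)\le0\ \text{ for all }s\in S_k
\quad\Longrightarrow\quad
\operatorname{pd}_A(A\otimes\Gamma_k\otimes Y)\le0.$$
Using this implication once for each $k\notin T$, we deduce from (ii) that
$$\operatorname{pd}_{U_T}(E_T\otimes F)\le0.\tag{5.2}$$

The natural map $\Gamma_k\otimes\Gamma_k\to\Gamma_k$ is a quasi-isomorphism, so $E_T\otimes_{U_T}E_T\simeq E_T$. By adjunction,
$$\operatorname{Ext}^1_R(E_T\otimes F,C)\cong\operatorname{Hom}_{D(U_T)}\bigl(E_T\otimes F,\ \operatorname{RHom}_R(E_T,C)[1]\bigr).$$
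The terms of $E_T$ lie in degrees $\le0$ and are finite sums of modules $U_{T'}$. These modules satisfy $\operatorname{Ext}^n_R(U_{T'},C)=0$ for all $n>0$. Hence the homology of $\operatorname{RHom}_R(E_T,C)[1]$ lies in degrees $\ge1$. By (5.2), the displayed group vanishes. ∎

## 6. Commutative rings

Let $R$ be commutative. Then $U$ is commutative too.

An ideal $I$ belongs to $\mathbb G$ if and only if $V(I)\subseteq V$. One implication is clear. For the other, if $IU\ne U$, then the contraction of a prime of $U$ containing $IU$ lies in $V(I)\setminus V$. In particular, $\mathbb G$ is closed under products, and $V=\bigcup_{I\in\mathbb G}V(I)$.

**Proof of Theorem C(1).** Suppose $\operatorname{pd}_RU\le1$. Let $\mathbb B$ be a locally finite base of finitely generated ideals. For each $J\in\mathbb B$, choose $J^{(n)}\in\mathbb B$ with
$$J^{(0)}=J,\qquad J^{(n+1)}\subseteq(J^{(n)})^2,$$
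and put $W_J=\bigcup_nV(J^{(n)})$.

Fix $I\in\mathbb B$. The descending chain $I+J^{(n)}$ stabilizes at some $I_J\in\mathbb B$. The ideal $I_J/I$ of $R/I$ is finitely generated and equal to its square, so it is generated by an idempotent. Hence $W_J\cap V(I)=V(I_J)$ is open and closed in $V(I)$. By local finiteness, only finitely many such subsets occur as $J$ varies.

Well-order $\mathbb B$, and put
$$Z_J=W_J\setminus\bigcup_{J'<J}W_{J'}.$$
These sets partition $V$. Each $Z_J\cap V(I)$ is open and closed in $V(I)$, so it has the form $V(I+aR)$. Therefore $Z_J=\bigcup_n\bigl(Z_J\cap V(J^{(n)})\bigr)$ is a countable union of the required kind.

Conversely, let $V=\bigsqcup_\alpha Z_\alpha$ be a partition as in the statement. By taking products of ideals, write
$$Z_\alpha=\bigcup_{n\ge0}V(J_{\alpha,n}),\qquad J_{\alpha,0}=R,\qquad J_{\alpha,n+1}\subseteq J_{\alpha,n}^2,$$
with every $J_{\alpha,n}$ finitely generated. Ideals with different indices $\alpha$ are comaximal.

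For a finitely supported function $\nu$ from the indices to the nonnegative integers, put $J_\nu=\prod_\alpha J_{\alpha,\nu(\alpha)}\in\mathbb G$. The Chinese remainder theorem gives
$$J_\nu+J_\mu=J_{\min(\nu,\mu)}.$$
If $I\in\mathbb G$, then $V(I)$ is compact in the constructible topology, and the sets $V(J_{\alpha,n})$ are open in that topology. So $V(I)\subseteq V(J_\nu)$ for some $\nu$. Then $I$ contains a power of $J_\nu$, and hence contains some $J_\mu$. Thus the $J_\nu$ form a locally finite base, and Theorem A(2) applies. ∎

For example, let $R$ be Noetherian. Then the criterion says that $\operatorname{pd}_RU\le1$ exactly when each minimal member of $V$ is comaximal with all but countably many of the other minimal members.

For part (2), recall that an $\mathfrak R$-*contramodule* is a module over the monad
$$X\longmapsto\mathfrak R[[X]]=\varprojlim_I(R/I)^{(X)}$$
on sets. The forgetful functor to $R$-modules is faithful and exact, and it preserves products. Every contramodule is the cokernel of a morphism of free ones [P1, §2.7]. We use the following four published results.

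- **(F1)** For the completion at a countably based right linear topology, a contramodule $\mathfrak E$ with $J\mathfrak E=\mathfrak E$ for all open $J$ is zero. This follows from the contramodule Nakayama lemma [PR, Lemma 6.14].
- **(F2)** For a Gabriel topology with a countable base of finitely generated right ideals, the forgetful functor is fully faithful [P1, Corollary 6.7].
- **(F3)** If $\operatorname{pd}_RU\le1$, every $\mathfrak R$-contramodule belongs to $U^{\perp_{0,1}}$ [P1, Proposition 10.2].
- **(F4)** If the forgetful functor for $\mathfrak R$ is fully faithful, then every module $\operatorname{Ext}^n_R(K_R,Y)$ is an extension of two $\mathfrak R$-contramodules [P1, Lemma 8.2].

**Proof of Theorem C(2).** Keep the ideals $J_{\alpha,n}$ from the preceding proof. For fixed $\alpha$, they are finitely generated and generate a filter closed under products. This filter is a Gabriel topology by [P1, Lemma 3.1].

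Put $\mathfrak R_\alpha=\varprojlim_nR/J_{\alpha,n}$. The Chinese remainder theorem gives $\mathfrak R=\prod\mathfrak R_\alpha$ as topological rings, and $\mathfrak R[[X]]=\prod\mathfrak R_\alpha[[X]]$. A morphism of free $\mathfrak R$-contramodules is determined by its values on the generators, so it is a product of morphisms of free $\mathfrak R_\alpha$-contramodules. Products are exact. Hence every $\mathfrak R$-contramodule is a product $\mathfrak C=\prod\mathfrak C_\alpha$ of $\mathfrak R_\alpha$-contramodules.

To prove fullness, it is therefore enough to consider an $R$-linear map $f\colon\mathfrak C\to\mathfrak D$, where $\mathfrak D$ is an $\mathfrak R_\beta$-contramodule for some $\beta$.

If $J$ is a finitely generated ideal and $\mathfrak E$ is a contramodule, then $J\mathfrak E$ is a subcontramodule. Indeed, by commutativity it is the image of a contramodule morphism $\mathfrak E^l\to\mathfrak E$.

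Take $J=J_{\beta,n}$ and $\alpha\ne\beta$. Since $J$ is comaximal with every $J_{\alpha,m}$, (F1) gives $\mathfrak C_\alpha/J\mathfrak C_\alpha=0$. As $J$ is finitely generated, the product $\mathfrak C'=\prod_{\alpha\ne\beta}\mathfrak C_\alpha$ satisfies $J\mathfrak C'=\mathfrak C'$.

Let $\mathfrak E\subseteq\mathfrak D$ be the smallest subcontramodule containing $f(\mathfrak C')$. Then $J_{\beta,n}\mathfrak E$ also contains $f(\mathfrak C')$, so it equals $\mathfrak E$ for every $n$. By (F1), $\mathfrak E=0$. Thus $f$ factors through $\mathfrak C_\beta$, and it is a contramodule morphism by (F2).

Finally, $U^{\perp_{0,1}}$ is closed under extensions, so by (F3) it contains every extension of two contramodules. Conversely, if $Y\in U^{\perp_{0,1}}$, the long exact sequence (5.1) gives $Y\cong\operatorname{Ext}^1_R(K_R,Y)$. By (F4), $Y$ is such an extension. ∎

## References

- **[AHT]** L. Angeleri Hügel, D. Herbera, J. Trlifaj, *Divisible modules and localization*, J. Algebra 294 (2005), 519–551.
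- **[AS]** L. Angeleri Hügel, J. Sánchez, *Tilting modules arising from ring epimorphisms*, Algebr. Represent. Theory 14 (2011); arXiv:0804.1313.
- **[ASa]** J. Asadollahi, S. Sadeghi, *The homotopy category of strongly flat modules*, arXiv:2504.02601.
- **[BP]** S. Bazzoni, L. Positselski, *$S$-almost perfect commutative rings*, J. Algebra 532 (2019); arXiv:1801.04820.
- **[FS]** L. Fuchs, L. Salce, *Modules over Non-Noetherian Domains*, Amer. Math. Soc., 2001.
- **[GT]** R. Göbel, J. Trlifaj, *Approximations and Endomorphism Algebras of Modules*, 2nd ed., De Gruyter, 2012.
- **[H]** M. Hrbek, *One-tilting classes and modules over commutative rings*, J. Algebra 462 (2016); arXiv:1507.02811.
- **[J]** C. U. Jensen, *Les foncteurs dérivés de $\varprojlim$ et leurs applications en théorie des modules*, Lecture Notes in Math. 254, Springer, 1972.
- **[Pi]** R. S. Pierce, *The global dimension of Boolean rings*, J. Algebra 7 (1967), 91–99.
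- **[P1]** L. Positselski, *Flat ring epimorphisms of countable type*, Glasgow Math. J. 62 (2020); arXiv:1808.00937, with corrigenda.
- **[P2]** L. Positselski, *Flat commutative ring epimorphisms of almost Krull dimension zero*, arXiv:2009.03389.
- **[PR]** L. Positselski, J. Rosický, *Covers, envelopes, and cotorsion theories in locally presentable abelian categories and contramodule categories*, J. Algebra 483 (2017), 83–128.
- **[PS]** L. Positselski, A. Slávik, *On strongly flat and weakly cotorsion modules*, Math. Z. 291 (2019); arXiv:1708.06833.
- **[RG]** M. Raynaud, L. Gruson, *Critères de platitude et de projectivité*, Invent. Math. 13 (1971), 1–89.
- **[St]** B. Stenström, *Rings of Quotients*, Springer, 1975.
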